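\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Sharp homogenization rates with Neumann conditions]
{Sharp homogenization rates for convex Hamilton--Jacobi equations with nonlinear Neumann and contact angle conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider convex Hamilton--Jacobi equations on periodically perforated domains with a nonlinear, possibly nonconvex, oblique boundary condition. Homogenization always takes place at the rate $O(\ep^{1/3})$. The rate is $O(\ep)$ as soon as an explicit Hamiltonian on the boundary is convex. This extends a theorem of Mitake and Ni, which covers linear conditions and contact angles in $[\frac\pi2,\pi)$, to all convex oblique conditions and, for isotropic Hamiltonians, to all contact angles in $(0,\pi)$. For general convex Hamiltonians we show that $\frac\pi2$ is a sharp threshold: for every acute angle and in every dimension $n\ge2$, the optimal exponent is $\frac13$.
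\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, and let $\Omega\subsetneq\R^n$ be a nonempty connected open set of class $C^1$ with $\Omega+\Z^n=\Omega$. Write $\nu$ for its outward unit normal, and $\Omega_\ep=\ep\Omega$. This paper is about the rate at which the solutions of
\begin{equation}\label{eq:eps}
\begin{cases}
u^\ep_t+H\left(\frac x\ep,Du^\ep\right)=0&\text{in }\Omega_\ep\times(0,\infty),\\
B\left(\frac x\ep,Du^\ep\right)=0&\text{on }\partial\Omega_\ep\times(0,\infty),\\
u^\ep(\cdot,0)=u_0&\text{on }\ol\Omega_\ep
\end{cases}
\end{equation}
converge as $\ep\to0$. The standing assumptions are the following.
\begin{itemize}
\item[(A1)] $H\in C(\R^n\times\R^n)$ is $\Z^n$-periodic in the first variable.
\item[(A2)] $H(y,p)\to\infty$ as $|p|\to\infty$, uniformly in $y$.
\item[(A3)] $H(y,\cdot)$ is convex for every $y$.
\item[(A4)] $u_0\in\Lip(\R^n)$.
\item[(A5)] $B\in C(\partial\Omega\times\R^n)$ is $\Z^n$-periodic in the first variable, and there are $M_B,c_B>0$ such that, for $y\in\partial\Omega$, $p,q\in\R^n$ and $r\ge0$,
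\[
|B(y,p)-B(y,q)|\le M_B|p-q|,\qquad B(y,p+r\nu(y))-B(y,p)\ge c_Br .
\]
\end{itemize}
The function $B$ need not be convex. The two basic examples, with continuous periodic coefficients, are the oblique derivative condition and the contact angle condition:
\begin{align*}
B_{\rm N}(y,p)&=\gamma(y)\cdot p-g(y), &&\gamma\cdot\nu>0,\\
B_{\rm C}(y,p)&=\nu(y)\cdot p-\cos\theta(y)\,|p|, &&0<\theta<\pi .
\end{align*}
For $H=c(y)|p|$ and $B=B_{\rm C}$, problem \eqref{eq:eps} is the level set formulation of a front that moves with speed $c$ and meets the holes at the angle $\theta$. Note that $B_{\rm C}(y,\cdot)$ is convex only if $\theta(y)\ge\frac\pi2$.

The qualitative theory goes back to Horie and Ishii \cite{HI}. For each $p\in\R^n$ there is exactly one constant $\ol H(p)$ for which
\begin{equation}\label{eq:cell}
H(y,p+Dv)=\ol H(p)\quad\text{in }\Omega,\qquad B(y,p+Dv)=0\quad\text{on }\partial\Omega
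\end{equation}
has a periodic viscosity solution, and $u^\ep$ converges to the solution $u$ of
\begin{equation}\label{eq:limit}
u_t+\ol H(Du)=0\quad\text{in }\R^n\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}

For equations without boundary, the first rate was the bound $O(\ep^{1/3})$ of Capuzzo-Dolcetta and Ishii \cite{CDI}, which does not need convexity. For convex $H$, after \cite{MTY} and alongside \cite{C1}, Tran and Yu \cite{TY} obtained the optimal rate $O(\ep)$ from an argument of Burago \cite{Bu}. For nonconvex $H$, Cooperman \cite{C2} gave examples with error at least of order $\ep^{1/2}$. A more recent work, which we know only through the account in \cite[Section 1]{LWZ}, gives nonconvex examples with error of order $\ep^{1/3}$ if $n\ge3$, and of this order up to a logarithm if $n=2$.

On perforated domains, rates for convex $H$ were obtained in \cite{HJMT} for state constraints and in \cite{HT} for Dirichlet conditions. The work closest to the present one is that of Mitake and Ni \cite{MN}. They prove the rate $O(\ep)$ for $B_{\rm N}$, and for $B_{\rm C}$ with $\theta\in[\frac\pi2,\pi)$, by means of a control formula built on the Skorokhod problem. That formula relies on the convexity of $B$. We are not aware of any rate for acute angles or for other nonlinear Neumann conditions.

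Our results are stated in terms of the \emph{boundary Hamiltonian}
\begin{equation}\label{eq:A}
A(y,p):=\min\big\{H(y,p+r\nu(y))\mid r\in\R,\ B(y,p+r\nu(y))\le0\big\},\qquad y\in\partial\Omega .
\end{equation}
This is the effective flux limiter of Imbert and Monneau \cite{IM}, written for a Neumann condition; see also \cite{FIM}. By (A2) and (A5) it is finite and continuous. It depends only on the tangential part $p'$ of $p$. We single out the condition
\begin{itemize}
\item[(A6)] $A(y,\cdot)$ is convex for every $y\in\partial\Omega$.
\end{itemize}

\begin{thm}\label{thm:main}
Assume {\rm(A1)--(A5)}, and let $u^\ep$ and $u$ be the Lipschitz viscosity solutions of \eqref{eq:eps} and \eqref{eq:limit}. There is $C>0$, depending only on $\Omega$, $H$, $B$ and $\Lip(u_0)$, such that the following hold for all $\ep>0$.
\begin{enumerate}
\item[\rm(i)] $|u^\ep(x,t)-u(x,t)|\le C\ep^{1/3}t^{2/3}$ for all $(x,t)\in\ol\Omega_\ep\times[0,\infty)$.
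\item[\rm(ii)] If {\rm(A6)} holds, then $\|u^\ep-u\|_{L^\infty(\ol\Omega_\ep\times[0,\infty))}\le C\ep$.
\end{enumerate}
\end{thm}

The order $\ep$ cannot be improved. Indeed, for $u_0=0$ the norm in (ii) is a constant multiple of $\ep$ by scaling, and it is nonzero unless $H(\cdot,0)$ is constant on $\Omega$.

\begin{cor}\label{cor:main}
Assume {\rm(A1)--(A5)}. Then {\rm(A6)}, and hence the rate $O(\ep)$, holds in each of the following cases.
\begin{enumerate}
\item[\rm(a)] The set $\{p\mid B(y,p)\le0\}$ is convex for every $y\in\partial\Omega$.
\item[\rm(b)] $B=B_{\rm C}$ with any $\theta:\partial\Omega\to(0,\pi)$, and $H(y,\cdot)$ is radial for $y\in\partial\Omega$.
\item[\rm(c)] $n=2$, $B=B_{\rm C}$ with any $\theta:\partial\Omega\to(0,\pi)$, and $H(y,\cdot)$ is positively $1$-homogeneous for $y\in\partial\Omega$.
\end{enumerate}
\end{cor}

Case (a) contains both parts of \cite[Theorem 1.2]{MN}. Case (b) gives the optimal rate for $c(y)|p|$ and for $\frac12|p|^2+V(y)$ in the whole range of angles. One would then like to have $O(\ep)$ for all angles and all convex Hamiltonians. The second theorem shows that this is false, and that Theorem \ref{thm:main} (i) has the right exponent for every acute angle.

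\begin{thm}\label{thm:sharp}
Let $B=B_{\rm C}$ with a constant angle $\theta\in(0,\frac\pi2)$, and write
\[
E(\ep):=\|u^\ep(\cdot,1)-u(\cdot,1)\|_{L^\infty(\ol\Omega_\ep)} .
\]
In each of the following cases there are a smooth periodic domain $\Omega$, a locally Lipschitz $H$ satisfying {\rm(A1)--(A3)}, and a compactly supported $u_0\in\Lip(\R^n)$ with the stated property.
\begin{enumerate}
\item[\rm(i)] If $n\ge3$: $E(\ep)\ge c\ep^{1/3}$ for some $c>0$ and all small $\ep$.
\item[\rm(ii)] If $n=2$ and $\omega:(0,\infty)\to(0,\infty)$ is any given function with $\omega(0^+)=0$:
\[
\limsup_{\ep\to0}\frac{E(\ep)}{\omega(\ep)\,\ep^{1/3}}=\infty .
\]
\end{enumerate}
Moreover, the conclusion of {\rm(i)} for $n\ge4$, and that of {\rm(ii)} for $n=3$, can be achieved with $H(y,\cdot)$ a norm for every $y$.
\end{thm}

Thus, in every dimension $n\ge2$, the best exponent valid for all convex Hamiltonians is $1$ if $\theta\in[\frac\pi2,\pi)$ and $\frac13$ if $\theta\in(0,\frac\pi2)$. For anisotropic fronts with an acute angle, it is $1$ in the plane and $\frac13$ in all higher dimensions. We do not know whether $\omega$ can be removed from (ii).

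The proof of Theorem \ref{thm:main} (ii) follows the scheme of \cite{Bu,TY,HJMT,MN} in that it rests on the subadditivity and superadditivity of a metric function. However, it uses no Lagrangian and no reflected trajectories. We define the metric as a maximal subsolution in space-time, as is customary in weak KAM theory \cite{FS}. Condition (A6) makes subsolutions stable under minima, and this is enough to run Burago's argument. In the proof of Theorem \ref{thm:sharp}, the acute angle forces a corner in the traces of certain subsolutions on each hole, at a position that moves with the energy level. This allows a bounded potential to produce a rapidly oscillating dependence on the energy, although $H$ is convex.

\bigskip
\noindent\textbf{Notation.} $\Lip(w)$ is the Lipschitz constant of $w$. Solutions are understood in the viscosity sense. The letters $C$ and $c$ denote positive constants that may change from line to line.

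\bigskip
\noindent\textbf{Organization.} Section \ref{sec:A} characterizes subsolutions through $A$ and verifies (A6) in the cases of Corollary \ref{cor:main}. Section \ref{sec:basic} contains the comparison principle and its consequences. The metric function is studied in Section \ref{sec:metric}. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Sections \ref{sec:main} and \ref{sec:sharp}.

\section{Boundary Hamiltonian}\label{sec:A}

The function $U(y,t)=\ep^{-1}u^\ep(\ep y,\ep t)$ solves
\begin{equation}\label{eq:one}
U_t+H(y,DU)=0\quad\text{for }y\in\Omega,\qquad B(y,DU)=0\quad\text{for }y\in\partial\Omega,
\end{equation}
and its initial datum has the same Lipschitz constant as $u_0$. We therefore work mostly with \eqref{eq:one}.

\begin{defn}
Let $I$ be an open interval. A continuous function $w$ on $\ol\Omega\times I$ is a subsolution of \eqref{eq:one} if, whenever $\varphi\in C^1$ and $w-\varphi$ has a local maximum at $(y,t)\in\ol\Omega\times I$, either $\varphi_t+H(y,D\varphi)\le0$ at this point, or $y\in\partial\Omega$ and $B(y,D\varphi)\le0$. Supersolutions are defined with local minima and the opposite inequalities. A solution is both.
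\end{defn}

Any two points $x,y\in\ol\Omega$ are joined in $\ol\Omega$ by a path of length at most $C|x-y|$. This follows from the $C^1$ regularity for nearby points, and from connectedness and periodicity otherwise; see \cite[Section 2]{HJMT}. Hence a bound on the gradient of a locally Lipschitz function gives a global Lipschitz bound on $\ol\Omega$. We also recall that, for a continuous convex Hamiltonian on an open set, a locally Lipschitz function is a subsolution if and only if it satisfies the inequality almost everywhere.

The next lemma is a version of the reduction to flux-limited conditions in \cite{IM}. We prove it for $C^1$ boundaries and continuous coefficients. It does not require (A6).

\begin{lem}\label{lem:trace}
A locally Lipschitz function $w$ on $\ol\Omega\times I$ is a subsolution of \eqref{eq:one} if and only if
\begin{enumerate}
\item[\rm(a)] $w_t+H(y,Dw)\le0$ a.e. in $\Omega\times I$, and
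\item[\rm(b)] for every $\varphi\in C^1$, we have $\varphi_t+A(y,D\varphi)\le0$ at each local maximum point of the restriction of $w-\varphi$ to $\partial\Omega\times I$.
\end{enumerate}
\end{lem}

\begin{proof}
Only boundary points need an argument. Flatten the boundary by a $C^1$ change of variables, so that locally $\Omega=\{y_n<0\}$. Then $H$ is still continuous, convex and coercive, $B$ is continuous and strictly increasing in $p_n$, and
\[
A(y,p')=\min_{q\le q_0}H(y,p',q),\qquad\text{where } B(y,p',q_0)=0 .
\]

Let $w$ be a subsolution. Suppose that $w(y',0,t)-\varphi(y',t)$ has a local maximum at $z_0=(y_0,t_0)$, which we may take to be strict. Let $(p',\tau)$ be the gradient of $\varphi$ there, and suppose $\tau+A(y_0,p')>0$. Then there is $q_1>q_0$ with
\begin{equation}\label{eq:q1}
\tau+H(y_0,p',q)>0\quad\text{for all }q\le q_1,\qquad B(y_0,p',q_1)>0 .
\end{equation}
Take $N$ larger than $|q_1|$ and than the local Lipschitz constant of $w$. Take $\chi\in C^1((-\infty,0])$ with $\chi'(0)=q_1$, $-N\le\chi'\le q_1$, and $\chi'=-N$ on $(-\infty,-1]$. As $\eta\to0$, the functions $w-\varphi-\eta\chi(y_n/\eta)$ converge uniformly to $w-\varphi-N|y_n|$, which has a strict local maximum at $z_0$. So they have local maximum points converging to $z_0$. At these points the $y_n$-derivative of the test function lies in $[-N,q_1]$, and it equals $q_1$ if the point is on the boundary. For small $\eta$, both alternatives in the definition of a subsolution contradict \eqref{eq:q1}. This proves (b).

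Conversely, assume (a) and (b). Let $w-\varphi$ have a local maximum at a boundary point $z_0=(y_0,t_0)$, and put $p=(p',q)=D\varphi(z_0)$ and $\tau=\varphi_t(z_0)$. Suppose that $B(y_0,p)>0$ and $\tau+H(y_0,p)>0$. By (b) there is $q_-\le q_0<q$ with $\tau+H(y_0,p',q_-)\le0$. Hence a subgradient $\xi$ of $H(y_0,\cdot)$ at $p$ satisfies $\xi_n>0$. By (a),
\[
w_t+\xi\cdot Dw\le\xi\cdot p-H(y_0,p)+o(1)\quad\text{a.e., as }(y,t)\to z_0 .
\]
The points $z_s=z_0-s(\xi,1)$ lie in $\Omega\times I$ for small $s>0$. Integrating on almost every nearby parallel segment and using continuity, we get
\[
w(z_0)-w(z_s)\le s\big(\xi\cdot p-H(y_0,p)\big)+o(s).
\]
On the other hand, $w(z_0)-w(z_s)\ge\varphi(z_0)-\varphi(z_s)=s(\xi\cdot p+\tau)+o(s)$. Thus $\tau+H(y_0,p)\le0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:min}
Assume {\rm(A6)}. Then condition {\rm(b)} of Lemma {\rm\ref{lem:trace}} is equivalent to the requirement that the trace of $w$ satisfy $w_t+A(y,Dw)\le0$ a.e. on $\partial\Omega\times I$. The supremum and the infimum of an equi-Lipschitz family of subsolutions are subsolutions, provided they are finite.
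\end{lem}

\begin{proof}
In a $C^1$ chart of $\partial\Omega$, condition (b) says that the trace is a subsolution of an equation with a continuous convex Hamiltonian. This gives the first claim. Almost everywhere in $\Omega\times I$, and almost everywhere on $\partial\Omega\times I$, the gradient of a maximum or minimum of finitely many Lipschitz functions is the gradient of one of them. So the second claim holds for finite families. By equicontinuity, a general supremum or infimum is a locally uniform limit of finite ones, and subsolutions are stable under such limits.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:main}}, given Theorem {\rm\ref{thm:main}}]
Fix $y\in\partial\Omega$. If $\{B(y,\cdot)\le0\}$ is convex, then \eqref{eq:A} minimizes in $r$ a convex function of $(p,r)$ over a convex set, so $A(y,\cdot)$ is convex. For the contact angle condition,
\[
A(y,p)=\min\big\{H(y,p'+r\nu(y))\mid r\le|p'|\cot\theta(y)\big\}.
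\]
In case (b), points with $\theta(y)\ge\frac\pi2$ are covered by the previous observation. At the other points $r=0$ is admissible and optimal, so $A(y,p)=H(y,p')$. In case (c), $A(y,\cdot)$ is a nonnegative, positively $1$-homogeneous function on the tangent line, and every such function is convex.
\end{proof}

\begin{rem}
Condition (A6) can fail for any acute angle. If $H(y,p)=\frac12|p-\nu(y)|^2$ at some $y\in\partial\Omega$, then $A(y,p)=\frac12|p'|^2+\frac12(1-|p'|\cot\theta(y))_+^2$. For $\theta(y)<\frac\pi2$ this function of $p'$ has a strict local maximum at $0$.
\end{rem}

\section{Basic properties of solutions}\label{sec:basic}

In this section we assume (A1)--(A5). The results are essentially known; see \cite{BL,BIM,HI}, from which the form of the test function below is also borrowed. We give proofs because we need them on an unbounded domain, for nonconvex $B$, and with a finite domain of dependence.

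\begin{prop}[Comparison principle]\label{prop:comp}
Let $w$ and $\tilde w$ be $K$-Lipschitz on $\ol\Omega\times[0,T]$. Suppose they are a subsolution and a supersolution of \eqref{eq:one} on $\ol\Omega\times(0,T)$, respectively. There is $C=C(K,H,B,\Omega)$ such that, for all $x\in\ol\Omega$,
\[
(w-\tilde w)(x,T)\le\max\big\{(w-\tilde w)(y,0)\mid y\in\ol\Omega,\ |y-x|\le C(1+T)\big\}.
\]
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\delta>0$, and let $W$ be a locally Lipschitz subsolution of \eqref{eq:one} with $H+\delta$ and $B+\delta$ in place of $H$ and $B$. We show that $W-\tilde w$ has no local maximum at a point $(x_0,t_0)$ with $0<t_0<T$.

Suppose it has one, with $x_0\in\partial\Omega$. Rotate the axes so that $\nu(x_0)=e_n$. By (A5), the set $\{B(x_0,\cdot)=-\delta/2\}$ is the graph of an $l$-Lipschitz function of $p'$, where $l=M_B/c_B$. Mollifying it, we find a smooth $l$-Lipschitz function $g$ with $-\frac34\delta\le B(x_0,p',g(p'))\le-\frac14\delta$. Put
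\[
\Phi(z)=\tfrac12|z'|^2+g(z')z_n+\tfrac12(4l^2+1)z_n^2 .
\]
Then $\Phi(0)=0$ and $\Phi(z)\ge c|z|^2-C$. Moreover, $\partial_n\Phi-g(D_{z'}\Phi)$ differs from $(4l^2+1)z_n$ by at most $l^2|z_n|$. Therefore
\begin{equation}\label{eq:Phi}
B(x_0,D\Phi(z))\ge-\tfrac34\delta\ \text{ if }z_n\ge0,\qquad
B(x_0,D\Phi(z))\le-\tfrac14\delta\ \text{ if }z_n\le0 .
\end{equation}
For $(x,t)$ and $(y,s)$ in a small closed neighbourhood of $(x_0,t_0)$, maximize
\[
W(x,t)-\tilde w(y,s)-\eta\,\Phi\Big(\frac{x-y}\eta\Big)-\frac{(t-s)^2}{2\eta}-|x-x_0|^2-(t-t_0)^2 .
\]
Since $\tilde w$ is Lipschitz, $(x-y)/\eta$ and $(t-s)/\eta$ are bounded at the maximum points. Along a sequence $\eta\to0$ they converge to some $z$ and $\tau$, while $(x,t)$ and $(y,s)$ converge to $(x_0,t_0)$. As $\partial\Omega$ is $C^1$, we have $z_n\ge0$ if $x\in\partial\Omega$ infinitely often, and $z_n\le0$ if $y\in\partial\Omega$ infinitely often. By \eqref{eq:Phi}, the alternatives involving $B$ are eventually excluded at both points. In the limit we obtain $\tau+H(x_0,D\Phi(z))\le-\delta$ and $\tau+H(x_0,D\Phi(z))\ge0$, a contradiction. If $x_0\in\Omega$, the same argument applies with $\Phi(z)=|z|^2$.

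\emph{Step 2.} Take a periodic $\zeta\in C^1(\R^n)$ with $\zeta\ge0$ such that $D\zeta=|D\zeta|\nu$ and $c_B|D\zeta|\ge M_B+1$ on $\partial\Omega$. A large multiple of a defining function of $\Omega$, plus a constant, will do. Set
\[
\psi(y,t)=\sqrt{1+|y-x|^2}+\zeta(y)+C_1t .
\]
Let $\Theta\in C^1(\R)$ satisfy $0\le\Theta'\le2K+1$, with $\Theta(r)=0$ for $r\le\psi(x,T)$ and $\Theta'(r)=2K+1$ for $r\ge\psi(x,T)+1$. For $\delta\in(0,1)$ put
\[
W=w-\Theta(\psi)-\delta\psi-\frac\delta{T-t}.
\]
By (A5), $B(y,p-rD\psi)\le B(y,p)-r$ for $r\ge0$. If a test function for $w$ satisfies $\varphi_t+H(y,D\varphi)\le0$, then $|D\varphi|\le C(K)$ by (A2). Also, $H$ is Lipschitz in $p$ on bounded sets, uniformly in $y$. Hence, for $C_1=C_1(K,H,B,\Omega)$ large, $W$ satisfies the hypothesis of Step 1.

The function $W-\tilde w$ tends to $-\infty$ as $|y|\to\infty$ or $t\to T$. By Step 1, its maximum is attained at $t=0$. If $|y-x|\ge(2K+1)(\psi(x,T)+1)$, then $\Theta(\psi(y,0))\ge2K|y-x|$, and so $(W-\tilde w)(y,0)\le(w-\tilde w)(x,0)$. For the other $y$ we use $W\le w$. Since $\Theta(\psi(x,t))=0$ for $t\le T$, the claim follows by letting $\delta\to0$ and then $t\to T$.
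\end{proof}

\begin{prop}[Existence and Lipschitz estimate]\label{prop:exist}
Let $U_0\in\Lip(\R^n)$, and let $M\ge0$ be such that
\begin{equation}\label{eq:M}
M\ge-\min H\quad\text{and}\quad U_0-Mt\ \text{ is a subsolution of \eqref{eq:one}.}
\end{equation}
Then \eqref{eq:one} has a unique Lipschitz solution $U$ with $U(\cdot,0)=U_0$. It satisfies $|U_t|\le M$ and $\Lip(U)\le C(M,H,\Omega)$. One can choose $M$ depending only on $H$, $B$, $\Omega$ and $\Lip(U_0)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:trace}, $U_0-Mt$ is a subsolution if $H,A\le M$ for $|p|\le\Lip(U_0)$. This gives the last statement. Uniqueness follows from Proposition \ref{prop:comp}.

Consider the Lipschitz subsolutions $w$ with $w(\cdot,0)\le U_0$ and $w_t\ge-M-1$. They satisfy $w_t\le M$ and $H(y,Dw)\le M+1$, so they are equi-Lipschitz. Their supremum $U$ belongs to the family, and $U(\cdot,0)=U_0$. For $h>0$, the function equal to $U_0-Mt$ for $t\le h$ and to $U(\cdot,t-h)-Mh$ for $t\ge h$ also belongs to the family. Indeed, a test function touching it from above at time $h$ has $\varphi_t\le-M$, and $\varphi(\cdot,h)+Mh$ touches $U_0$ from above. By maximality, $U_t\ge-M$.

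If $U$ failed to be a supersolution at some point, the test function would satisfy $\varphi_t>-M-1$ near that point. The bump construction of Perron's method would then give a member of the family that exceeds $U$ somewhere. So $U$ is a solution.
\end{proof}

\begin{prop}[Cell problem]\label{prop:cell}
For every $p$ there is a unique $\ol H(p)$ such that \eqref{eq:cell} has a periodic Lipschitz solution $v_p$. If $\min v_p=0$, then $\|v_p\|_{L^\infty}+\Lip(v_p)$ is bounded for bounded $p$. The function $\ol H$ is locally Lipschitz.
\end{prop}

\begin{proof}
Let $U$ be the solution with datum $p\cdot y$. Then $U(y,t)-p\cdot y$ is periodic in $y$, with oscillation bounded uniformly in $t$. By comparison, its maximum over $y$ is subadditive in $t$ and its minimum is superadditive. Hence $U-p\cdot y+\lambda t$ is bounded for some $\lambda$ with $|\lambda|\le M$. Let $w=\limsup_{t\to\infty}(U+\lambda t)$, so that $w-\lambda t$ is a subsolution. If $\tilde U$ is the solution with datum $w$, then $\tilde U-p\cdot y+\lambda t$ is periodic, bounded, and nondecreasing in $t$. Its limit solves \eqref{eq:cell} with $\ol H(p)=\lambda$. The bounds on $v_p$ follow from (A2). Finally, apply Proposition \ref{prop:comp} to two solutions of the form $p\cdot y+v_p-t\ol H(p)$ and let $T\to\infty$. This gives both the uniqueness and the local Lipschitz continuity of $\ol H$.
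\end{proof}

\section{Metric functions}\label{sec:metric}

In this section we assume (A1)--(A6). We fix $M$ such that \eqref{eq:M} holds for at least one $U_0$. All constants here depend only on $M$, $H$ and $\Omega$.

\subsection{Definition and basic properties}

Put $N=n+1$ and $X=\ol\Omega\times\R\subset\R^N$. Let $\cS$ be the set of locally Lipschitz subsolutions $w$ of \eqref{eq:one} on $X$ with $|w_t|\le M$. This set is nonempty and invariant under translations by $\Z^N$. By (A2), its members have a common Lipschitz constant $K$. By Lemma \ref{lem:min}, it is closed under suprema and infima whenever these are finite.

\begin{defn}
For $z,z'\in X$, set $m(z,z'):=\sup\{w(z')-w(z)\mid w\in\cS\}$.
\end{defn}

The function $m$ vanishes on the diagonal, satisfies the triangle inequality, and is $K$-Lipschitz in each variable. Moreover, $m(z,\cdot)\in\cS$, and $m(z+k,z'+k)=m(z,z')$ for $k\in\Z^N$.

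\begin{lem}\label{lem:rep}
If $U_0\in\Lip(\R^n)$ satisfies \eqref{eq:M}, then the solution with datum $U_0$ is
\[
U(x,t)=\inf_{y\in\ol\Omega}\big\{U_0(y)+m((y,0),(x,t))\big\}.
\]
\end{lem}

\begin{proof}
Extend $U$ by $U_0-Mt$ for $t<0$. By Lemmas \ref{lem:trace} and \ref{lem:min}, membership in $\cS$ can be checked almost everywhere, so $U\in\cS$. This gives the inequality $\le$. In particular the infimum is finite, and hence it belongs to $\cS$. It is at most $U_0$ at $t=0$, so it is at most $U$ by Proposition \ref{prop:comp}.
\end{proof}

The next lemma takes the place of minimizing trajectories.

\begin{lem}\label{lem:chain}
For $z,z'\in X$,
\[
m(z,z')=\inf\Big\{\sum_{i=1}^Jm(z_{i-1},z_i)\ \Big|\ J\ge1,\ z_i\in X,\ z_0=z,\ z_J=z',\ |z_i-z_{i-1}|\le1\Big\}.
\]
\end{lem}

\begin{proof}
Fix $z$ and denote the right-hand side by $w(z')$. Since $X$ is connected, $w<\infty$. By the triangle inequality, $w\ge m(z,\cdot)$, and $w(z)=0$. Let $Q$ be the intersection of $X$ with an open ball of radius $\frac12$. Adding one step to a chain shows that $w(b)\le w(a)+m(a,b)$ for $a,b\in Q$. Thus
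\[
w=\inf_{a\in Q}\{w(a)+m(a,\cdot)\}\quad\text{on }Q .
\]
The right-hand side belongs to $\cS$. Membership in $\cS$ is a local property, so $w\in\cS$. The definition of $m$ now gives $w(z')=w(z')-w(z)\le m(z,z')$.
\end{proof}

\subsection{Subadditivity and superadditivity}

Fix $o\in X$. The function $k\mapsto m(o,o+k)$ is subadditive and $K$-Lipschitz on $\Z^N$. Let $m^*$ be a $K$-Lipschitz extension of it to $\R^N$. Rounding to lattice points, we obtain
\begin{align}
|m(z,z')-m^*(z'-z)|&\le C&&\text{for }z,z'\in X,\label{eq:mm}\\
m^*(\xi+\xi')&\le m^*(\xi)+m^*(\xi')+C&&\text{for }\xi,\xi'\in\R^N.\label{eq:sub}
\end{align}

\begin{lem}\label{lem:double}
For all $\xi\in\R^N$, we have $|m^*(2\xi)-2m^*(\xi)|\le C$.
\end{lem}

\begin{proof}
One inequality is \eqref{eq:sub}. For the other we use the cutting argument of \cite{Bu}. Choose $z,z'\in X$ with $|z'-z-2\xi|\le C$. Choose a chain $z_0,\dots,z_J$ as in Lemma \ref{lem:chain} whose sum is at most $m(z,z')+1$. Let $\gamma:[0,J]\to\R^N$ be the piecewise affine curve with $\gamma(i)=z_i$.

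For $\sigma$ in the unit sphere of $\R^{N+1}$, put $a_0=0$ and $a_j=J(\sigma_1^2+\dots+\sigma_j^2)$. The map
\[
\sigma\mapsto\sum_{j=1}^{N+1}\operatorname{sgn}(\sigma_j)\big(\gamma(a_j)-\gamma(a_{j-1})\big)\in\R^N
\]
is continuous and odd. By the Borsuk--Ulam theorem it has a zero $\sigma$. For this $\sigma$, let $i_j=\lfloor a_j\rfloor$ and $\xi_j=z_{i_j}-z_{i_{j-1}}$. Since $\gamma$ is $1$-Lipschitz, both $\sum_{\sigma_j>0}\xi_j$ and $\sum_{\sigma_j\le0}\xi_j$ lie within distance $C$ of $\xi$. By \eqref{eq:sub}, \eqref{eq:mm} and the triangle inequality,
\begin{align*}
2m^*(\xi)&\le\sum_{j=1}^{N+1}m^*(\xi_j)+C\le\sum_{j=1}^{N+1}m(z_{i_{j-1}},z_{i_j})+C\\
&\le\sum_{i=1}^Jm(z_{i-1},z_i)+C\le m^*(2\xi)+C.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For part (i) we treat \eqref{eq:one}, over a long time step, as a monotone approximation scheme for \eqref{eq:limit}, in the spirit of \cite{CL}.

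\begin{proof}[Proof of Theorem {\rm\ref{thm:main} (i)}]
By scaling we may take $\ep=1$. Write $U=u^1$, and let $K$ be a common Lipschitz constant of $U$ and $u$. We have $|U-u|\le2Kt$, so it suffices to prove $|U-u|(\cdot,T)\le CT^{2/3}$ for $T\ge1$. Put $h=T^{1/3}$, $r=T^{2/3}$, and
\[
u_r(z)=\min_{z'\in\R^n\times[0,\infty)}\Big\{u(z')+\frac{|z-z'|^2}{2r}\Big\},\qquad
e(t)=\sup_{\ol\Omega}\,(U-u_r)(\cdot,t).
\]
Then $|u_r-u|\le Cr$, and so $|e(t)|\le C(t+r)$.

Let $z=(x,t)$ with $x\in\ol\Omega$ and $t>\max\{2Kr,h\}$. A minimizer $z'$ satisfies $|z-z'|\le2Kr$, so its time coordinate is positive. Hence $(p,\tau)=(z-z')/r$ satisfies $|p|\le2K$ and $\tau+\ol H(p)\ge0$. Using $z'$ as a competitor for $u_r(y,t-h)$, we get
\[
U(y,t-h)\le e(t-h)+u_r(x,t)+p\cdot(y-x)-\tau h+\frac{|y-x|^2+h^2}{2r}\qquad\text{for }y\in\ol\Omega .
\]
On the time interval $[t-h,t]$, compare $U$ with the solution $(y,s)\mapsto p\cdot y+v_p(y)-s\ol H(p)$. Propositions \ref{prop:comp} and \ref{prop:cell} give
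\[
U(x,t)\le e(t-h)+u_r(x,t)-h\big(\tau+\ol H(p)\big)+C\Big(1+\frac{h^2}r\Big).
\]
Since $h^2=r$, it follows that $e(t)\le e(t-h)+C$. After at most $T/h$ steps we obtain $e(T)\le CT/h+C(h+r)\le CT^{2/3}$. This bounds $U-u$ from above. The lower bound is obtained in the same way from the sup-convolution of $u$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main} (ii)}]
Choose $M$ so that \eqref{eq:M} holds whenever $\Lip(U_0)\le\Lip(u_0)$. For $(x,t)\in\R^n\times[0,\infty)$, define
\[
\bar u^\ep(x,t)=\inf_{y\in\R^n}\Big\{u_0(y)+\ep\,m^*\Big(\frac{x-y}\ep,\frac t\ep\Big)\Big\}.
\]
The expression in braces is Lipschitz in $x$ and $y$, uniformly in $\ep$, and every point of $\R^n$ lies within $C\ep$ of $\ol\Omega_\ep$. Hence Lemma \ref{lem:rep} and \eqref{eq:mm} give
\begin{equation}\label{eq:ubar}
|u^\ep-\bar u^\ep|\le C\ep\quad\text{on }\ol\Omega_\ep\times[0,\infty).
\end{equation}
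In particular, $\bar u^\ep$ is finite and uniformly Lipschitz in $x$. By \eqref{eq:ubar} and part (i), $\bar u^\ep\to u$ pointwise on $\R^n\times[0,\infty)$. By Lemma \ref{lem:double}, $|\bar u^\ep-\bar u^{\ep/2}|\le C\ep$. Summing over $\ep,\ep/2,\ep/4,\dots$ yields $|\bar u^\ep-u|\le C\ep$, and \eqref{eq:ubar} completes the proof.
\end{proof}

\begin{rem}
The behaviour as $\theta\to\pi$ is raised as a question in \cite[Remark 1]{MN}. Suppose that $B=B_{\rm C}$, that (A6) holds, and that the components of $\partial\Omega$ are compact. Then the constant in Theorem \ref{thm:main} (ii) can be taken independent of $\theta$. To see this, use cutoffs with disjoint supports around these components to build a Lipschitz map $\Psi:\R^n\to\R^n$ that is constant on each component and has $\Psi-\mathrm{id}$ bounded. Replacing the rescaled datum $U_0$ by $U_0\circ\Psi$ changes $u^\ep$ by at most $C\ep$. Since $A(y,0)\le H(y,0)$, Lemma \ref{lem:trace} shows that $U_0\circ\Psi$ satisfies \eqref{eq:M} with $M$ independent of $\theta$. The constants in Section \ref{sec:metric} and in \eqref{eq:ubar} are then independent of $\theta$, and part (i) was used only qualitatively.
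\end{rem}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Fix $\theta\in(0,\frac\pi2)$. For $\beta\ge0$ we consider
\[
B_\beta(y,p)=\nu(y)\cdot p-\cos\theta\sqrt{|p|^2+\beta},
\]
which satisfies (A5). We have $B_0=B_{\rm C}$. On a cylinder, the contact angle condition reduces to $B_{q^2}$ for functions that have constant slope $q$ along the axis. It is convenient to use a period $L$ instead of $1$. This is harmless, since $(\Omega,H(y,p),\ep)$ and $(\Omega/L,H(Ly,p),L\ep)$ define the same problem.

The planar example has two kinds of rows of discs, labelled $i=0,1$. At the energy level $-\lambda$, a row of kind $i$ allows horizontal slopes up to $P(\lambda)+f_i(\lambda)/L$. Here $P$ is affine, and $f_0,f_1$ are the positive and negative parts of a function that oscillates at scale $\delta$ with amplitude of order $\delta$. The cell problem imposes the same $\lambda$ in both rows, so it sees only $\min\{f_0,f_1\}=0$. In the evolution problem, each row can use its own favourable values of $\lambda$ up to times of order $\delta^{-3}$.

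\subsection{Profiles on a circle}

Let the unit disc be a hole, so that $\nu(y)=-y$ on its boundary. Parametrize the right half of the circle by $y(z)=(\sqrt{1-z^2},z)$, $|z|\le1$. For $\lambda\in[\frac12,\frac32]$, set
\[
g(\sigma,z)=B_\beta\big(y(z),(-\lambda,\sigma)\big)=\lambda\sqrt{1-z^2}-\sigma z-\cos\theta\sqrt{\lambda^2+\sigma^2+\beta}.
\]
This function is concave in $\sigma$, and $g(-\sigma,-z)=g(\sigma,z)$. If $\beta=0$, $z=\sin\phi$ and $\sigma=\lambda\tan\psi$, then
\[
g=\frac{\lambda}{\cos\psi}\big(\cos(\phi+\psi)-\cos\theta\big).
\]
Fix $0<\phi_0<\min\{\theta,\frac\pi2-\theta\}$ and put $z_0=\sin\phi_0$. For $\beta=0$ and $\phi\in[-\phi_0,\frac\pi2]$, the number $\sigma=\lambda\tan(\theta-\phi)$ is a zero of $g$ at which $\partial_\sigma g<0$. By the implicit function theorem, it continues to a zero $\gamma=\gamma(z,\lambda,\beta)$ for $0\le\beta\le\beta_0$. This zero is smooth in $(\phi,\lambda,\beta)$, and $\partial_\sigma g<0$ there. If $\beta_0$ is small, there is $\alpha>0$ with
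\[
\gamma\ge\alpha\quad\text{and}\quad\partial_\lambda\gamma>0\qquad\text{for }|z|\le z_0 .
\]

Fix $\mu\ge0$ with $\mu^2\le\beta_0/2$, and write $\gamma_\lambda=\gamma(\cdot,\lambda,\mu^2)$. We need $\mu>0$ only for the statement about norms. Fix $0<d<\min\{\alpha z_0,\frac12\cos\theta\}$, and define $s(\lambda)\in(0,z_0)$ by
\[
\int_{-s(\lambda)}^{s(\lambda)}\gamma_\lambda=2d .
\]
Then $s$ is smooth and $s'<0$. Put $\chi(z)=-d\max\{-1,\min\{z,1\}\}$ and
\[
G_\lambda(z)=
\begin{cases}
-d-\int_z^1\gamma_\lambda&\text{if }s(\lambda)\le z\le1,\\[2pt]
d-\int_{-z}^1\gamma_\lambda&\text{if }-1\le z\le s(\lambda),\\[2pt]
\chi(z)&\text{if }|z|\ge1 .
\end{cases}
\]
The first two expressions have a common value $\Gamma(\lambda)$ at $z=s(\lambda)$, and $\Gamma$ is smooth. The functions $G_\lambda$ are uniformly bounded and uniformly Lipschitz, and
\begin{equation}\label{eq:corner}
G_\lambda(z)\ge\Gamma(\lambda)+\alpha|z-s(\lambda)|\qquad\text{for }|z|\le z_0 .
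\end{equation}

Choose $a\in(0,1]$ with $\alpha|s'|\ge2a$ on $[\frac12,\frac32]$. Then choose $\ell\in(0,\frac14]$ with $|\Gamma'-\Gamma'(1)|\le a$ on $J=[1-2\ell,1+2\ell]$. Set
\[
L=\max\{20,2|\Gamma'(1)|\},\qquad\kappa=1-\frac{\Gamma'(1)}L\in\Big[\frac12,\frac32\Big],\qquad P(\lambda)=-1-\kappa(\lambda-1).
\]

Let $f$ be any $a$-Lipschitz function on $\R$ that vanishes outside $I_*=[1-\frac\ell2,1+\frac\ell2]$. \emph{No constant below depends on $f$.} For $i\in\Z$, define
\[
f_i=\max\{(-1)^if,0\},\qquad e_i(\lambda)=\Gamma'(1)(\lambda-1)+f_i(\lambda),\qquad
c_i(z)=\max_{\lambda\in J}\{e_i(\lambda)-G_\lambda(z)\}.
\]
Note that
\begin{equation}\label{eq:slope}
-\lambda+\frac{e_i(\lambda)}L=P(\lambda)+\frac{f_i(\lambda)}L,\qquad\min\{f_0,f_1\}=0 .
\end{equation}
The function $e_i-\Gamma$ is $2a$-Lipschitz on $J$. So for $\lambda,\lambda'\in J$, \eqref{eq:corner} gives
\[
e_i(\lambda')-G_{\lambda'}(s(\lambda))\le e_i(\lambda')-\Gamma(\lambda')-2a|\lambda-\lambda'|\le e_i(\lambda)-\Gamma(\lambda).
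\]
Therefore
\begin{equation}\label{eq:tight}
c_i(s(\lambda))=e_i(\lambda)-\Gamma(\lambda)\qquad\text{for }\lambda\in J .
\end{equation}

\subsection{The domain and the potential}

Let $\Omega_*$ be the complement in $\R^2$ of the closed unit discs centred at $(jL,iL/2)$, $i,j\in\Z$. \emph{Row $i$} is the strip $|z|\le3$, where $z=y_2-iL/2$. Let $\rho$ be a smooth nondecreasing function with $\rho=0$ on $(-\infty,0]$ and $\rho=1$ on $[1,\infty)$. For $|y_1|\le L/2$, put
\[
b(y_1)=2\rho'(y_1-4),\qquad V_i(y_1,z)=-\rho'(y_1+3)\chi(z)-\rho'(y_1-2)c_i(z),
\]
and extend both functions $L$-periodically in $y_1$. Let $K_1\ge\sup|V_i|$ be a constant, to be fixed in Lemma \ref{lem:W}. Define
\[
V(y)=
\begin{cases}
\big(1-\rho(|z|-2)\big)V_i(y_1,z)-\rho(|z|-2)K_1&\text{in row }i,\\
-K_1&\text{outside the rows,}
\end{cases}
\]
and
\[
F(y,p)=p_1+b(y_1)|p_2|+V(y).
\]
The function $V$ is $L\Z^2$-periodic, and it is bounded and Lipschitz uniformly in $f$. In row $i$ we have $V\le V_i$, with equality for $|z|\le2$. On $\partial\Omega_*$ we have $F(y,p)=p_1$.

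\begin{lem}\label{lem:Hbar}
There are $q_*,C_*>0$ with the following property. Let $H$ satisfy {\rm(A1)--(A3)} on $\R^2$ with period $L$, and suppose $H\ge F+h$ for a constant $h$. Let $|q|\le q_*$, and let $\ol H$ be the effective Hamiltonian of $(\Omega_*,H,B_{\mu^2+q^2})$. Then
\[
\ol H(P(\lambda),0)\ge-\lambda+h-C_*q^2\qquad\text{for }|\lambda-1|\le\ell .
\]
\end{lem}

\begin{proof}
We may assume $h=0$ and $\beta:=\mu^2+q^2\le\beta_0$. It suffices to prove that
\begin{equation}\label{eq:claim}
\lambda\in J\ \text{ and }\ \ol H(p_1,0)\le-\lambda\qquad\text{imply}\qquad p_1\le P(\lambda)+Cq^2 .
\end{equation}
Indeed, since $\kappa\ge\frac12$, \eqref{eq:claim} gives $\ol H(P(\lambda),0)>-\lambda'$ for every $\lambda'\in J$ with $\lambda'>\lambda+2Cq^2$. For $|\lambda-1|\le\ell$ and $q$ small, we can let $\lambda'$ decrease to $\lambda+2Cq^2$.

To prove \eqref{eq:claim}, let $v$ solve the cell problem at $(p_1,0)$. Put $w=p_1y_1+v$, $Z=w+\lambda y_1$ and $s=s(\lambda)$. Then $w+\lambda t$ is a subsolution, and in particular
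\begin{equation}\label{eq:Z}
\partial_1Z+b(y_1)|\partial_2Z|\le-V\quad\text{a.e. in }\Omega_* .
\end{equation}
We follow $Z$ through one period of row $i$, in the coordinates $(y_1,z)$. Inequality \eqref{eq:Z} can be integrated along any graph over the $y_1$-axis that lies in $\Omega_*$ and has slope at most $b$ in absolute value. This is justified by using almost every vertical translate and continuity.

\emph{Before the disc.} The graphs $z=s+(\pm1-s)\rho(y_1+L-4)$, $3-L\le y_1<0$, are of this kind. They lead from $(3-L,s)$ to $y(\pm1)=(0,\pm1)$, and the integral of $-V$ along them is $\chi(\pm1)$. Hence
\begin{equation}\label{eq:before}
Z(y(\pm1))\le Z(3-L,s)\mp d .
\end{equation}

\emph{On the circle.} Write $\gamma=\gamma(\cdot,\lambda,\beta)$. For small $\eta>0$, let $\sigma_\eta$ be a continuous function on $[-1,1]$ that equals $\gamma(z)-\eta$ for $z\ge s+\eta$, equals $-\gamma(-z)+\eta$ for $z\le s-\eta$, and is a convex combination of these two values in between. Since $\partial_\sigma g<0$ at $\gamma$, the symmetry and concavity of $g$ give
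\begin{equation}\label{eq:gpos}
g(\sigma_\eta(z),z)>0\qquad\text{for }|z|\le1 .
\end{equation}
Suppose that $Z(y(z))-\int_0^z\sigma_\eta$ has a local maximum at some $z\in(-1,1)$. By Lemma \ref{lem:trace}, $\lambda+A(y(z),p)\le0$ for $p=(-\lambda,\sigma_\eta(z))$. So there is $r\in\R$ with
\[
-\lambda+r\nu_1\le H(y(z),p+r\nu)\le-\lambda,\qquad B_\beta(y(z),p+r\nu)\le0 .
\]
As $\nu_1<0$, we have $r\ge0$. Thus $B_\beta(y(z),p)\le0$, contrary to \eqref{eq:gpos}. The maximum over $[-1,1]$ is therefore attained at an endpoint. Letting $\eta\to0$, we get
\[
Z(y(s))\le\max\Big\{Z(y(1))-\int_s^1\gamma,\ \ Z(y(-1))-\int_{-s}^1\gamma\Big\}.
\]
Since $|\gamma-\gamma_\lambda|\le Cq^2$, \eqref{eq:before} and the definition of $\Gamma$ yield
\[
Z(y(s))\le Z(3-L,s)+\Gamma(\lambda)+Cq^2 .
\]

\emph{After the disc.} Integrating \eqref{eq:Z} along $z=s$ gives $Z(3,s)\le Z(y(s))+c_i(s)$.

By the periodicity of $v$ and \eqref{eq:tight}, we conclude that
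\[
L(p_1+\lambda)=Z(3,s)-Z(3-L,s)\le e_i(\lambda)+Cq^2 .
\]
This holds for $i=0$ and $i=1$, so \eqref{eq:claim} follows from \eqref{eq:slope}.
\end{proof}

\subsection{A subsolution}

\begin{lem}\label{lem:W}
The constant $K_1$ can be chosen so that the following holds. Suppose that $f(\lambda)=a\delta\sin(\lambda/\delta)$ on a closed interval $I\subset I_*$ of length $|I|\ge2\pi\delta$, and let $T=\frac14\ell|I|\delta^{-3}$. Then there is a function $W$ on $\ol\Omega_*\times[0,T]$ with $\Lip(W)\le C$ such that
\begin{enumerate}
\item[\rm(a)] $W_t+F(y,DW)\le0$ a.e.;
\item[\rm(b)] $B_{\mu^2}(y,D\varphi)\le0$ whenever $\varphi\in C^1$ and $W-\varphi$ has a local maximum at $(y,t)$ with $y\in\partial\Omega_*$;
\item[\rm(c)] with $c_*=a/(\kappa L)$,
\[
W(y,0)\le-y_1+\kappa\ell|y_1|+C,\qquad
W\big((t/\kappa,2),t\big)\ge\Big(1-\frac1\kappa+c_*\delta\Big)t-C .
\]
\end{enumerate}
The constants $K_1$ and $C$ do not depend on $f$, $I$ or $\delta$.
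\end{lem}

\begin{proof}
\emph{Step 1: stationary subsolutions in one row.} For $\lambda\in J$, define $w^i_\lambda=-\lambda y_1+Z$ on the part of $\ol\Omega_*$ in row $i$, where
\[
Z(y_1,z)=
\begin{cases}
\rho(y_1+3)\chi(z)&\text{if }-L/2\le y_1\le0,\\
\big(1-\rho(y_1-2)\big)G_\lambda(z)+\rho(y_1-2)e_i(\lambda)&\text{if }0\le y_1\le L/2,
\end{cases}
\]
and $Z(y_1+L,z)=Z(y_1,z)+e_i(\lambda)$. The points of $\ol\Omega_*$ with $y_1=0$ have $|z|\ge1$, and there $G_\lambda=\chi$. So $w^i_\lambda$ is continuous, with uniformly bounded gradient.

We claim that $\partial_1Z+b|\partial_2Z|+V_i\le0$ a.e. For $2<y_1<3$, the left-hand side is $\rho'(y_1-2)(e_i(\lambda)-G_\lambda(z)-c_i(z))$, which is nonpositive by the definition of $c_i$. On the rest of the period it vanishes, because $Z$ is constant where $b\ne0$. Hence
\begin{equation}\label{eq:w-int}
F(y,Dw^i_\lambda)\le-\lambda\quad\text{a.e. in row }i .
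\end{equation}

Next we check that, at each point $y$ of a circle, $w^i_\lambda$ is touched from below in $\ol\Omega_*$ by a $C^1$ function whose gradient $p$ satisfies $B_{\mu^2}(y,p)\le0$.
\begin{itemize}
\item On the open right half of the circle, $p=(-\lambda,\gamma_\lambda(z))$ or $p=(-\lambda,-\gamma_\lambda(-z))$, and $B_{\mu^2}(y,p)=0$. Near $z=s(\lambda)$, the function $G_\lambda$ is the maximum of its two smooth branches, so either branch can be used.
\item On the open left half, $p=(-\lambda,-d)$, and $\nu\cdot p\le d<\lambda\cos\theta$.
\item Near $(0,\pm1)$, the points of $\ol\Omega_*$ satisfy $1-|z|\le y_1^2$. So $w^i_\lambda=-\lambda y_1\mp d+O(y_1^2)$ there. We can take $p=(-\lambda,0)$, and then $\nu\cdot p=0$.
\end{itemize}
A function that touches $w^i_\lambda$ from above at $y$ has gradient $p-r\nu$ with $r\ge0$. It therefore also satisfies $B_{\mu^2}\le0$.

Finally, put $\xi=t-\kappa y_1$. By \eqref{eq:slope},
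\begin{equation}\label{eq:wave}
w^i_\lambda(y)+\lambda t=t-y_1+(\lambda-1)\xi+\frac{f_i(\lambda)}Ly_1+O(1).
\end{equation}

\emph{Step 2: an envelope in each row.} Let $\lambda_0$ be the midpoint of $I$, and let $\cN_i=\{\lambda\in I\mid f_i(\lambda)=a\delta\}$. This set is finite, and every point of $I$ lies within $2\pi\delta$ of it. In row $i$, define
\[
W=\max\Big\{\max_{\lambda=1\pm\ell}\big(w^i_\lambda+\lambda t\big),\ \
\max_{\lambda\in\cN_i}\Big(w^i_\lambda+\lambda t-\frac{(\lambda-\lambda_0)^2}{\delta^2}\Big)\Big\}.
\]
By Step 1, (a) holds in the rows, and (b) holds. Since $f(1\pm\ell)=0$, \eqref{eq:wave} gives $W=t-y_1+\Psi_i+O(1)$ in row $i$, where
\[
\Psi_i=\max\Big\{\ell|\xi|,\ \ \frac{a\delta}Ly_1+\max_{\lambda\in\cN_i}\Big((\lambda-1)\xi-\frac{(\lambda-\lambda_0)^2}{\delta^2}\Big)\Big\}.
\]

We claim that $|\Psi_0-\Psi_1|\le4\pi^2$ for $0\le t\le T$. If $|\xi|\le|I|\delta^{-2}$, the quadratic function of $\lambda$ above is maximal at $\lambda_0+\delta^2\xi/2\in I$. Its maximum over $\cN_i$ is then within $4\pi^2$ of its maximum over $\R$, and the claim follows. For the other case, note that $a/(\kappa L)\le1$ and $\delta\le\ell/4$. So the second entry of $\Psi_i$ is always at most
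\begin{equation}\label{eq:second}
\delta(t+|\xi|)+\tfrac12\ell|\xi|\le\delta t+\tfrac34\ell|\xi| .
\end{equation}
If $|\xi|>|I|\delta^{-2}$ and $t\le T$, then $\delta t\le\frac14\ell|\xi|$. Hence $\Psi_0=\Psi_1=\ell|\xi|$, and the claim is proved.

\emph{Step 3: joining the rows.} Consecutive rows are separated by a strip of width $L/2-6\ge4$, which contains no holes. Define $W$ there by linear interpolation in $y_2$. By Step 2, the values on the two sides of the strip differ by at most $C$. Hence $\Lip(W)\le C$. The function $W$ does not involve $K_1$, and $V=-K_1$ in these strips. So (a) holds there once $K_1$ is large.

At $t=0$, \eqref{eq:second} gives $\Psi_i=\ell|\xi|=\kappa\ell|y_1|$, which is the first part of (c). The point $(t/\kappa,2)$ lies in row $0$ and has $\xi=0$, so $\Psi_0\ge c_*\delta t-4\pi^2$ there. This is the second part.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem {\rm\ref{thm:sharp}}]
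In Steps 1 and 2 we prove (ii), and (i) for $n=3$, with the boundary condition $B_{\mu^2}$ and an unbounded initial datum. The choice $\mu=0$ gives the contact angle condition. We use Hopf's formula \cite{BE}: if $\ol H$ is continuous and $u_0(x)=\max_{p\in\Sigma}p\cdot x$ for a compact convex set $\Sigma$, then
\[
u(x,t)=\max_{p\in\Sigma}\{p\cdot x-t\ol H(p)\}.
\]
Such a datum is invariant under scaling, so $u^\ep(x,t)=\ep u^1(x/\ep,t/\ep)$.

\smallskip
\emph{Step 1: dimension two.} Take $\Omega=\Omega_*$ and
\[
H(y,p)=\max\{F(y,p),\Lambda|p|-K_2\},\qquad u_0(x)=-x_1+\kappa\ell|x_1|=\max_{|\lambda-1|\le\ell}P(\lambda)x_1 .
\]
Here $\Lambda$ is a Lipschitz constant of $F$ in $p$. The constant $K_2>0$ is so large that $W_t+\Lambda|DW|\le K_2$ for every $W$ in Lemma \ref{lem:W}. Then $H$ is locally Lipschitz and satisfies (A1)--(A3), and each such $W$ is a subsolution.

By Hopf's formula and Lemma \ref{lem:Hbar}, if $x_1=1/\kappa$, then
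\[
u(x,1)\le\max_{|\lambda-1|\le\ell}\Big\{\frac{P(\lambda)}\kappa+\lambda\Big\}=1-\frac1\kappa .
\]
If $f$, $I$, $\delta$ are as in Lemma \ref{lem:W}, then $u^1\ge W-C$ up to time $T$, by Proposition \ref{prop:comp}. Hence
\begin{equation}\label{eq:gain}
(u^\ep-u)\big((1/\kappa,2\ep),1\big)\ge c_*\delta-C\ep\qquad\text{whenever }\delta^3\le\tfrac14\ell|I|\ep .
\end{equation}

It remains to choose $f$. Take nonoverlapping subintervals of $I_*$ of lengths $\ell2^{-k}$, $k\ge1$. For small $\delta_k$, the $k$-th of them contains an interval $I_k$ with endpoints in $\pi\delta_k\Z$ and $|I_k|\ge\ell2^{-k-1}\ge2\pi\delta_k$. Put $\ep_k=4\delta_k^3/(\ell|I_k|)$, and take $\delta_k$ so small that $\omega(\ep_k)+\ep_k^{2/3}\le2^{-k}$. Let $f(\lambda)=a\delta_k\sin(\lambda/\delta_k)$ on $I_k$, and $f=0$ elsewhere. This function is $a$-Lipschitz, and \eqref{eq:gain} gives
\[
E(\ep_k)\ge\big(c\,2^{-k/3}-C2^{-k}\big)\ep_k^{1/3}.
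\]
Since $\omega(\ep_k)\le2^{-k}$, this proves (ii).

\smallskip
\emph{Step 2: dimension three.} We now let the slope $q$ in the third direction select the scale. For $k\ge0$, put
\[
\delta_k=4^{-k}\frac\ell{4\pi},\qquad q_k=2^{-k}q_0,
\]
where $q_0\in(0,q_*]$ will be chosen small. Let $I_k\subset I_*$ be an interval with endpoints in $\pi\delta_k\Z$ and $|I_k|\ge\ell/2$. Let $V^k$ and $F^k$ be built from the function $f$ that equals $a\delta_k\sin(\lambda/\delta_k)$ on $I_k$ and vanishes elsewhere. Let $W^k$ be the corresponding function in Lemma \ref{lem:W}. Set
\[
Q=\frac{4\|\rho'\|_{L^\infty}\delta_0}{q_0^2},\qquad h_k(q)=Qq^2-Q(q-q_k)^2,\qquad h=\sup_kh_k .
\]
The functions $h_k$ are affine, with bounded coefficients. For $j\ne k$, the definition of $c_i$ gives
\[
\|V^j-V^k\|_{L^\infty}\le\|\rho'\|_{L^\infty}\max\{\delta_j,\delta_k\}\le Q(q_j-q_k)^2 .
\]
Therefore
\begin{equation}\label{eq:select}
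\sup_j\{F^j(y,p)+h_j(q_k)\}=F^k(y,p)+Qq_k^2 .
\end{equation}

Take $\Omega=\Omega_*\times\R$. For $(p,q)\in\R^2\times\R$, define, independently of $y_3$,
\[
H(y,p,q)=\max\Big\{\sup_j\{F^j(y,p)+h_j(q)\},\ \Lambda|(p,q)|-K_2\Big\}.
\]
Here $\Lambda$ is a common Lipschitz constant of the functions $F^j+h_j$ in $(p,q)$. Let
\[
u_0(x)=-x_1+\kappa\ell|x_1|+q_0\max\{x_3,0\}.
\]
Again $H$ is locally Lipschitz and satisfies (A1)--(A3). If $K_2$ is large, then every $W^k+q_ky_3-Qq_k^2t$ is a subsolution. This follows from Lemma \ref{lem:W}, \eqref{eq:select}, and the inequality $B_{\mu^2+q_k^2}\le B_{\mu^2}$. At $t=0$ this subsolution is at most $u_0+C$. Put $x^k=(1/\kappa,2\ep,2Qq_k)$. By comparison,
\begin{equation}\label{eq:low3}
u^\ep(x^k,1)\ge1-\frac1\kappa+Qq_k^2+c_*\delta_k-C\ep\qquad\text{whenever }\delta_k^3\le\tfrac18\ell^2\ep .
\end{equation}

A solution of the planar cell problem for $H(\cdot,\cdot,q)$ and $B_{\mu^2+q^2}$ also solves the three-dimensional cell problem. Applying Lemma \ref{lem:Hbar} with each $F^j$, we obtain
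\[
\ol H(P(\lambda),0,q)\ge-\lambda+h(q)-C_*q^2\qquad\text{for }|\lambda-1|\le\ell,\ 0\le q\le q_0 .
\]
By Hopf's formula,
\[
u(x^k,1)\le1-\frac1\kappa+\max_{0\le q\le q_0}\big\{2Qq_kq-h(q)+C_*q^2\big\}.
\]
For $q\le4q_k$, we use $h\ge h_k$ to bound the expression in braces by $Qq_k^2+16C_*q_k^2$. For $q>4q_k$, choose $j$ with $q_j\le q\le2q_j$. Then $h(q)\ge h_j(q)\ge\frac34Qq^2$, and the expression is at most $(C_*-\frac14Q)q^2$.

Now fix $q_0$ so small that $Q\ge4C_*$ and $16C_*q_0^2\le\frac12c_*\delta_0$. Since $q_k^2/\delta_k=q_0^2/\delta_0$, we get
\[
u(x^k,1)\le1-\frac1\kappa+Qq_k^2+\frac12c_*\delta_k .
\]
Given a small $\ep$, let $k$ be the least index with $\delta_k^3\le\frac18\ell^2\ep$. Then $\delta_k\ge c\ep^{1/3}$, and \eqref{eq:low3} gives $E(\ep)\ge\frac12c_*\delta_k-C\ep\ge c\ep^{1/3}$.

\smallskip
\emph{Step 3: norms.} Take $\mu>0$, and let $(\Omega,H,u_0)$ be the example of Step 1 or Step 2, in dimension $n_0\in\{2,3\}$. By construction,
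\[
H(y,p)=\sup_\iota\{a_\iota(y)\cdot p+b_\iota(y)\},\qquad p\in\R^{n_0},
\]
where $|a_\iota|\le\Lambda$ and the coefficients are uniformly bounded and uniformly Lipschitz. The family contains $\Lambda e\cdot p-K_2$ for every unit vector $e$. Choose $K_3>\sup_\iota\|b_\iota\|_{L^\infty}$, and set
\[
\tilde H(y,p,r)=\sup_\iota\Big|a_\iota(y)\cdot p+\big(b_\iota(y)+K_3\big)\frac r\mu\Big|,\qquad(p,r)\in\R^{n_0}\times\R .
\]
This is a seminorm in $(p,r)$ and is at least $\Lambda|p|+(K_3-K_2)|r|/\mu$. So it is a norm. Since
\[
-a_\iota\cdot p-b_\iota-K_3\le\Lambda|p|\le H(y,p)+K_3,
\]
we have $\tilde H(y,p,\mu)=H(y,p)+K_3$. It follows that $u^\ep+\mu x_{n_0+1}-K_3t$ solves \eqref{eq:eps} on $\Omega\times\R$ with the Hamiltonian $\tilde H$ and the boundary condition $B_{\rm C}$. By Theorem \ref{thm:main} (i), the homogenized solution is its limit $u+\mu x_{n_0+1}-K_3t$. Thus the error is unchanged. This gives the examples with norms in dimensions three and four.

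\smallskip
\emph{Step 4: higher dimensions and compact support.} To add variables $x''$, take the product of the domain with a Euclidean space and add $|p''|$ to the Hamiltonian. The solutions do not depend on $x''$, and a norm remains a norm.

In all the examples, the error was estimated at time $1$ at points of a fixed ball, and $|u_0(x)|\le C|x|$. Let $\zeta$ be a smooth compactly supported function that equals $1$ on the unit ball. The data $\zeta(x/R)u_0(x)$ are Lipschitz uniformly in $R$. By Propositions \ref{prop:comp} and \ref{prop:exist}, for large $R$ this truncation does not change $u^\ep(\cdot,1)$ on the fixed ball, for any $\ep\le1$. It therefore does not change the limit $u(\cdot,1)$ there either. Rescaling the period to $1$, after applying Step 1 with $\omega(L\,\cdot)$ in place of $\omega$, completes the proof.
\end{proof}

\end{document}
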